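\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HW}{H_{W}^{1,2}}
\newcommand{\Hloc}{H_{W,\mathrm{loc}}^{1,2}}

\begin{document}
\title[Weak limits of smooth maps]{Weak limits of smooth maps for the Dirichlet energy: a corrected theorem and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hang's description of the weak sequential limits of smooth maps in $W^{1,2}(M,N)$ is false for some targets, by a counterexample of Detaille and Van Schaftingen, for which we give a short new proof. We show by an elementary argument that the description becomes true for all $M$ and $N$ once a necessary local condition is added. The condition is automatic for many targets, including all those with finite fundamental group.
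\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Throughout, $M^{n}\subset\R^{l}$ and $N\subset\R^{\overline l}$ are connected smooth compact Riemannian manifolds without boundary, and $n\geq3$. Inside the space $W^{1,2}(M,N)$ of Sobolev maps with values in $N$ a.e., we consider
\begin{align*}
\HW(M,N)&=\{u: u_i\rightharpoonup u\text{ in }W^{1,2}(M)\text{ for some sequence }u_i\in C^\infty(M,N)\},\\
\Hloc(M,N)&=\{u:\text{each point of }M\text{ has a neighborhood }U\text{ such that}\\
&\qquad u_i\rightharpoonup u\text{ in }W^{1,2}(U)\text{ for some sequence }u_i\in C^\infty(U,N)\}.
\end{align*}
Given a Lipschitz triangulation $h:K\to M$, White \cite{W2} attached to each $u\in W^{1,2}(M,N)$ a homotopy class $u_{\#,2}(h)$ of maps $|K^1|\to N$. We call a homotopy class $\alpha\in[M,N]$ \emph{compatible} with $u$ if $\alpha\circ h|_{|K^1|}=u_{\#,2}(h)$. Thus a compatible class exists exactly when $u_{\#,2}(h)$ extends continuously to $M$. Following earlier work in \cite{H,HL2,HL3,PR}, Hang \cite[Theorem 1.1]{Ha} asserted the next statement for all $M$ and $N$.

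\begin{quote}
(H) A map $u\in W^{1,2}(M,N)$ lies in $\HW(M,N)$ if and only if it has a compatible class, and if and only if a path in $W^{1,2}(M,N)$ joins it to a smooth map. Each class compatible with $u$ contains smooth maps $u_i$ with $u_i\rightharpoonup u$ and $du_i\to du$ a.e.
\end{quote}

\emph{We do not prove} (H) \emph{in this generality, because it is false.} Detaille and Van Schaftingen \cite{DV1} showed that $\HW(M,N)\neq W^{1,2}(M,N)$ for $N=T^3\#T^3$ and every $M$. This includes $M=S^n$, where every map has a compatible class. The argument in \cite{Ha} rests on a local approximation theorem, quoted from \cite{PR} as \cite[Theorem 2.1]{Ha} for arbitrary compact targets, and in that form the local theorem fails for $T^3\#T^3$. Our main aim is to give a short proof of the following corrected statement.

\begin{theorem}\label{thm1.1}
For all $M$ and $N$,
\begin{align*}
\HW(M,N)&=\{u\in\Hloc(M,N): u\text{ has a compatible class}\}\\
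&=\{u\in\Hloc(M,N): u\text{ is joined by a path to a smooth map}\}.
\end{align*}
Moreover, if $\alpha$ is compatible with $u\in\Hloc(M,N)$, then $\alpha$ contains smooth maps $u_i$ with $u_i\rightharpoonup u$ in $W^{1,2}(M,N)$ and $du_i\to du$ a.e.
\end{theorem}

The proof uses neither \cite{PR} nor Luckhaus's lemma, and no homotopy in it needs an energy bound. The key estimate is a discrete Poincar\'e inequality on a grid. Theorem \ref{thm1.1} yields the whole of (H) in every case in which (H) is true. To state this, say that $N$ has the \emph{local property} in dimension $n$ if every map in $W^{1,2}(B_1^n,N)$ is, near each point of the open ball $B_1^n$, a weak limit of a sequence of smooth maps.

\begin{corollary}\label{cor1.1}
Statement {\rm(H)} holds for $M^n$ and $N$ if and only if $N$ has the local property in dimension $n$. The equality $\HW(M,N)=W^{1,2}(M,N)$ holds if and only if, in addition, $M$ has the $1$-extension property with respect to $N$.
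\end{corollary}

The $1$-extension property means that the restriction to $|K^1|$ of any continuous map $|K^2|\to N$ extends continuously to $|K|$. Applying Theorem \ref{thm1.1} to an identity map, we can also verify the local property for many targets.

\begin{theorem}\label{thm1.2}
Suppose there are a connected finite cover $X$ of $N$, a connected closed manifold $Y$ with $\pi_2(Y)=0$, and based maps $\phi:X\to Y$, $\psi:Y\to X$ such that $\psi\circ\phi$ induces the identity on $\pi_1(X)$. Then {\rm(H)} holds for every $M$. In particular, it holds when $\pi_1(N)$ is finite.
\end{theorem}

For finite $\pi_1(N)$, take $X$ to be the universal cover and $Y$ a point. The hypothesis is also met if $\pi_2(N)=0$, or if $N$ is finitely covered by the product of a torus and a simply connected manifold. Taking $Y$ to be a surface, we see that it is met if $\pi_1(N)$ has a subgroup of finite index that is free or is the group of a closed aspherical surface.

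Finally, so that the failure of (H) can be checked here, we reprove the counterexample. The proof in \cite{DV1} uses a bubbling theorem, a conical isoperimetric estimate and an induction on scales. We replace these by Brouwer's fixed point theorem and the area formula.

\begin{theorem}[\cite{DV1}]\label{thm1.3}
Let $N=T^3\#T^3$. For every $M$ there is a map $u\in W^{1,2}(M,N)\setminus\HW(M,N)$ with which the class of constant maps is compatible.
\end{theorem}

We do not know an intrinsic description of the targets with the local property. Apart from \cite{Ha}, the closest result to Theorem \ref{thm1.1} known to us is due to Canevari and Orlandi \cite{CO}. For integer $p$, they describe the weak limits in $W^{1,p}$ on domains in $\R^{p+1}$ by means of chains with coefficients in $\pi_p(N)$, provided $\pi_1(N)$ acts trivially on that group.

Section \ref{sec2} collects the background and four lemmas about a single cube. Section \ref{sec3} contains the proofs of Theorem \ref{thm1.1} and Corollary \ref{cor1.1}, and Section \ref{sec4} those of Theorems \ref{thm1.2} and \ref{thm1.3}.

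\section{Some preparations}\label{sec2}

We write $E(w,A)=\int_A|d(w|_A)|^2$. Let $\pi_M$ and $\pi_N$ be the nearest point projections, and fix $\varepsilon_N>0$ such that $\pi_N$ is smooth on the closed $\varepsilon_N$-neighborhood of $N$. To \emph{smooth} a continuous map means to mollify it, with a cutoff if this is done locally, and project back to the target. The change is uniformly small, so it preserves homotopy classes. For a $W^{1,2}$ map it is also small in $W^{1,2}$.

Fix a small $\varepsilon_M>0$. For $\xi\in B^l_{\varepsilon_M}$, the maps $\sigma_\xi(x)=\pi_M(x+\xi)$ are uniformly bi-Lipschitz diffeomorphisms of $M$ homotopic to the identity. For every $x\in M$ and every Borel function $\chi\geq0$,
\begin{equation}\label{eq2.1}
\int_{B^l_{\varepsilon_M}}\chi(\sigma_\xi(x))\,d\xi\leq c\int_M\chi .
\end{equation}
Put $h_\xi=\sigma_\xi\circ h$. We use the same background on $u_{\#,2}(h)$ as \cite{Ha}.

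\begin{itemize}
\item[(A)] For a.e.\ $\xi$, the map $u\circ h_\xi$ agrees $\mathcal H^1$-a.e.\ on $|K^1|$ with a continuous map, whose class is $u_{\#,2}(h)$. Compatibility does not depend on the Lipschitz triangulation or cubeulation $h$ (\cite{W2}, \cite[Section 4]{HL2}).
\item[(B)] Every $u\in\HW(M,N)$ has a compatible class \cite[Section 7]{HL2}.
\item[(C)] A map has a compatible class if and only if a path joins it to a smooth map. All maps have one if and only if $M$ has the $1$-extension property with respect to $N$ \cite[Proposition 5.2, Corollary 5.4]{HL2}.
\end{itemize}
Only (A) enters the construction of approximating maps.

Let $\widetilde N$ be the Riemannian universal cover of $N$, and let $G=\pi_2(\widetilde N)$. Since $\widetilde N$ is simply connected, base points can be ignored. For $\beta\in G$ set
\[
|\beta|=\inf\{E(\varphi,S^2):\varphi\in C\cap W^{1,2}(S^2,\widetilde N),\ [\varphi]=\beta\}.
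\]
Two continuous maps $a,b:\tau\to\widetilde N$ on an oriented square that agree on $\partial\tau$ form a sphere, whose class we denote by $D(a,b)\in G$. We have $D(a,b)+D(b,b')=D(a,b')$, and $D(a,b)=0$ exactly when $a$ and $b$ are homotopic relative to $\partial\tau$.

\begin{lemma}\label{lem2.1}
Let $a\in C\cap W^{1,2}(\tau,\widetilde N)$ and $\beta,\beta'\in G$.
\begin{enumerate}
\item If $b\in C\cap W^{1,2}(\tau,\widetilde N)$ equals $a$ on $\partial\tau$, then $|D(a,b)|\leq c\,(E(a,\tau)+E(b,\tau))$, with $c$ an absolute constant.
\item For every $\varepsilon>0$ there is such a $b$ with $D(b,a)=\beta$ and $E(b,\tau)\leq E(a,\tau)+|\beta|+\varepsilon$.
\item $|0|=0$, $|-\beta|=|\beta|$ and $|\beta+\beta'|\leq|\beta|+|\beta'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The energy is conformally invariant in dimension two, and the double of the unit square is bi-Lipschitz equivalent to $S^2$. This gives (1).

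For (2), center $\tau$ at $0$ and take $\varphi\in\beta$ with nearly least energy. Smooth $a$ near $0$ and $\varphi$ near a pole, and precompose each with a map collapsing a tiny disc. At an arbitrarily small cost in energy, $a$ becomes constant on a disc $B_r$ and $\varphi$ becomes constant near the pole. By stereographic projection and dilation, we may regard $\varphi$ as a map on $\R^2$ that is constant outside $B_s$, with $s<r$ as small as we wish. Let $b=a$ outside $B_r$ and $b=\varphi$ on $B_s$. On the annulus, let $b$ run through a fixed Lipschitz path between the two constants, with parameter affine in $\log|x|$. The annulus costs $O(1/\log(r/s))$, which proves (2).

The same construction on $S^2$ gives the triangle inequality, and a reflection gives $|-\beta|=|\beta|$.
\end{proof}

Divide $F=[0,1]^k$ into $m^k$ cubes of side $1/m$. These cubes and their faces are called \emph{small}, and $F^j$ denotes the union of the small $j$-cubes. For $A\subset F$, let $E_j(w,A)$ be the sum of $E(w,\Delta)$ over the small $j$-cubes $\Delta\subset A$. Its finiteness includes the requirement that each $w|_\Delta$ be in $W^{1,2}$. For a $G$-valued cochain $z$ on this grid, put $|z|=\sum_\Delta|z(\Delta)|$.

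\begin{lemma}\label{lem2.2}
Let $k\geq3$, and let $z$ be a $2$-cochain vanishing on $\partial F$. Then some $1$-cochain $\gamma$ vanishing on $\partial F$ satisfies $|z-\delta\gamma|\leq km\,|\delta z|$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the complex of integer cochains on the subdivided interval that vanish at its two ends. It has the basis $p_1,\dots,p_{m-1}$ in degree $0$ and $e_1,\dots,e_m$ in degree $1$, with $\delta p_j=e_j-e_{j+1}$. Define
\[
Pp_j=0,\qquad Pe_j=e_m,\qquad Tp_j=0,\qquad Te_j=p_j+\dots+p_{m-1}.
\]
Then $P$ commutes with $\delta$, and $\delta T+T\delta=1-P$. The cochains on $F$ vanishing on $\partial F$ form the complex $\mathcal A^{\otimes k}\otimes G$. With the usual signs for graded tensor products, the operator
\[
H=\sum_{j=1}^kP^{\otimes(j-1)}\otimes T\otimes1^{\otimes(k-j)}
\]
satisfies $\delta H+H\delta=1-P^{\otimes k}$. Since $P^{\otimes k}$ vanishes in degrees less than $k$, we get $z-\delta Hz=H\delta z$. Now $H$ sends each basis element to a signed sum of at most $km$ basis elements, so $|H\delta z|\leq km|\delta z|$ by Lemma \ref{lem2.1}(3). Take $\gamma=Hz$.
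\end{proof}

The next lemma is the main point. For $k\geq3$, its estimate involves $g$ only on $\partial F$.

\begin{lemma}\label{lem2.3}
Let $k\geq2$, and let $a,g\in C(F,N)$ agree on $F^1\cap\partial F$. Then $g$ is homotopic relative to $\partial F$ to a map $g'$ with $g'=a$ on $F^1$ and
\[
E_2(g',F)\leq E_2(a,F)+1+c(k)\cdot
\begin{cases}
E(a,F)+E(g,F),&k=2,\\
m\,\bigl(E_2(a,\partial F)+E_2(g,\partial F)\bigr),&k\geq3,
\end{cases}
\]
provided the right side is finite.
\end{lemma}

\begin{proof}
Lift $a$ and $g$ to $\widetilde N$ so that they agree on the connected set $F^1\cap\partial F$. If $k=2$, use Lemma \ref{lem2.1}(2) to insert the class $D(g,a)$ into $a$ within one small square. The estimate follows from Lemma \ref{lem2.1}(1).

Let $k\geq3$. As $\widetilde N$ is simply connected, a homotopy relative to $\partial F$ makes $g=a$ on $F^1$. Put $z(\tau)=D(g|_\tau,a|_\tau)$ for each small square $\tau$. This is a cocycle, since $\delta z(\Delta)=[g|_{\partial\Delta}]-[a|_{\partial\Delta}]=0$ for each small $3$-cube $\Delta$. Write $z=z'+z''$, where $z'$ is supported on the squares in $\partial F$ and $z''$ vanishes on them. Then $\delta z''=-\delta z'$, and $|\delta z'|\leq2k|z'|$. By Lemmas \ref{lem2.2} and \ref{lem2.1}(1), $z''=\delta\gamma+y$, where $\gamma$ and $y$ vanish on $\partial F$ and
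\[
|y|\leq2k^2m\,|z'|\leq c(k)\,m\,\bigl(E_2(a,\partial F)+E_2(g,\partial F)\bigr).
\]
Set $g'=g$ on $\partial F$. On each small square $\tau\not\subset\partial F$, obtain $g'$ from $a$ by Lemma \ref{lem2.1}(2), with $\beta=y(\tau)$ and $\varepsilon$ small. Then $g'=a$ on $F^1$, the energy bound holds, and $D(g|_\tau,g'|_\tau)=\delta\gamma(\tau)$ for all $\tau$.

The last identity implies that $g$ and $g'$ are homotopic on $F^2\cup\partial F$ relative to $\partial F$. Indeed, let the homotopy be stationary on $\partial F$ and at the vertices. For each remaining edge $e$, take a map on $e\times[0,1]$ that has the boundary values of the stationary homotopy and differs from it by $\gamma(e)$. With the appropriate orientation of $[0,1]$, the resulting map on $\partial(\tau\times[0,1])$ represents $\pm(D(g|_\tau,g'|_\tau)-\delta\gamma(\tau))=0$, so it extends over $\tau\times[0,1]$. The homotopy extension property then extends the homotopy, and with it $g'$, to $F$.
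\end{proof}

In dimensions above two, topology costs no energy. This observation is White's \cite{W1}.

\begin{lemma}\label{lem2.4}
Let $\Delta$ be a $j$-cube of side $1/m$, $j\geq2$, and let $g\in C(\Delta,N)$ be $W^{1,2}$ on each facet. Then $g$ is homotopic relative to $\partial\Delta$ to a map $g'\in C\cap W^{1,2}(\Delta,N)$. If $j\geq3$ and $\varepsilon>0$, we can arrange that
\[
E(g',\Delta)\leq c(j)\,m^{-1}E(g,\partial\Delta)+\varepsilon .
\]
\end{lemma}

\begin{proof}
Center $\Delta$ at $0$, let $\|\cdot\|$ be the norm with unit ball $\Delta$, and put $g_t(x)=g(x/\max\{t,\|x\|\})$ for $0<t\leq1$. The map $g_{1/2}$ is $W^{1,2}$ near $\partial\Delta$, and smoothing it in the interior proves the first claim. So we may assume $g\in W^{1,2}(\Delta)$. Then
\[
E(g_t,\Delta)\leq \frac{c(j)}{m}E(g,\partial\Delta)\int_t^1s^{j-3}\,ds+t^{j-2}E(g,\Delta),
\]
and for $j\geq3$ it suffices to take $t$ small.
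\end{proof}

\section{Identifying the weak limits}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Clearly $\HW\subset\Hloc$. By (B) and (C), only the last assertion needs proof. Let $\alpha$ be compatible with $u\in\Hloc(M,N)$, and fix a Borel representative of $u$.

Choose a Lipschitz cubeulation $h:K\to M$ whose cells are unit cubes. If it is fine enough, then for each $n$-cube $Q\in K$ there are an open set $U_Q\supset h(Q)$ and maps $v_{Q,i}\in C^\infty(U_Q,N)$ with
\[
\sup_iE(v_{Q,i},U_Q)<\infty,\qquad\sum_i\|v_{Q,i}-u\|_{L^2(U_Q)}^2<\infty .
\]
Decrease $\varepsilon_M$ so that $h_\xi(Q)\subset U_Q$ for all $\xi\in B^l_{\varepsilon_M}$. We subdivide the cubes of $K$ with mesh $1/m$, as in Section \ref{sec2}. Constants $C$ are independent of $m$ and $i$.

\smallskip
\noindent\textbf{Step 1: Local maps that agree on the small edges.}
The measures
\[
\mu_m=\sum_{F\in K}\ \sum_{j=0}^{\dim F}m^{j-\dim F}\,\mathcal H^j|_{F^j}
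\]
have mass at most $C$. Set
\[
A_m(\xi)=\liminf_{i\to\infty}\sum_Q\int_Q|dv_{Q,i}|^2\circ h_\xi\,d\mu_m .
\]
By \eqref{eq2.1}, Fubini's theorem and Fatou's lemma,
\[
\int A_m(\xi)\,d\xi\leq C,\qquad
\int\sum_{Q,i}\int_Q|v_{Q,i}-u|^2\circ h_\xi\,d\mu_m\,d\xi\leq C .
\]
A second use of Fatou's lemma gives $\liminf_mA_m(\xi)<\infty$ for a.e.\ $\xi$. We can therefore fix a $\xi$ as in (A) and an infinite set $\mathcal M$ of positive integers, with $1\in\mathcal M$, such that for $m\in\mathcal M$
\[
A_m(\xi)\leq C,\qquad v_{Q,i}\circ h_\xi\to f:=u\circ h_\xi\quad\text{in }L^2(Q,\mu_m)\text{ for each }Q.
\]

Let $m\in\mathcal M$, and pass to a subsequence in $i$ realizing $A_m(\xi)$. The Lipschitz maps $v_{Q,i}\circ h_\xi$ are then bounded in $W^{1,2}$ on each small edge, so they converge uniformly on $Q^1$. The limit equals $f$ at the vertices and a.e.\ on the edges. Hence the limits for the various $Q$ define one continuous map $f_m$ on the union of all small edges. On $|K^1|$ we have $f_m=f_1$, and $f_1$ represents $u_{\#,2}(h)$.

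Put $w_Q=v_{Q,i}\circ h_\xi$ for one large $i$ in the subsequence. Then
\begin{equation}\label{eq3.1}
\sup_{Q^1}|w_Q-f_m|\leq\varepsilon_N/m,\qquad\|w_Q-f\|_{L^2(Q)}\leq1/m,
\end{equation}
and, for every $k$-face $F$ of $Q$ and $1\leq j\leq k$,
\begin{equation}\label{eq3.2}
E_j(w_Q,F)\leq Cm^{k-j},\qquad E_1(f_m,F)\leq Cm^{k-1}.
\end{equation}
The last bound follows from lower semicontinuity.

Extend $\eta=f_m-w_Q$ from $Q^1$ to $Q$, in order of dimension, so that it is homogeneous of degree one about the center of each small cube of dimension at least two. Then $|\eta|\leq\varepsilon_N/m$, and on each small square
\[
E(\eta,\tau)\leq C\bigl(m^{-2}+m^{-1}E(\eta,\partial\tau)\bigr).
\]
A $k$-face contains at most $Cm^k$ small squares. So by \eqref{eq3.2}, the continuous map $a_Q=\pi_N(w_Q+\eta)$ satisfies
\begin{equation}\label{eq3.3}
a_Q=f_m\text{ on }Q^1,\qquad E_2(a_Q,F)\leq Cm^{k-2}\quad\text{for each $k$-face $F$ of $Q$, }k\geq2 .
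\end{equation}

\smallskip
\noindent\textbf{Step 2: Control on the small squares.}
By compatibility and the homotopy extension property, the class $\alpha\circ h$ contains a map $g$ equal to $f_1$ on $|K^1|$. By Lemma \ref{lem2.4} we may assume that $g$ is $W^{1,2}$ on each $2$-cube of $K$. This map does not depend on $m$.

Starting from $g$, do the following for $k=2,\dots,n$. On each $k$-cube $F\in K$, apply Lemma \ref{lem2.3} with $a=a_Q|_F$, where $Q$ is any $n$-cube containing $F$. The homotopies are stationary on $|K^{k-1}|$, so they fit together, and we extend them to $|K|$. We end with a map $g_m$ homotopic to $g$ such that
\begin{equation}\label{eq3.4}
g_m=f_m\text{ on }F^1,\qquad E_2(g_m,F)\leq Cm^{k-2}\quad\text{for each $k$-cube }F\in K,\ k\geq2 .
\end{equation}
For $k=2$, this follows from \eqref{eq3.3} and the choice of $g$. For $k\geq3$, \eqref{eq3.3} and the case $k-1$ show that Lemma \ref{lem2.3} applies and gives the bound $Cm^{k-2}+Cm\cdot m^{k-3}$.

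\smallskip
\noindent\textbf{Step 3: Weak convergence.}
For $j=3,\dots,n$ in turn, apply Lemma \ref{lem2.4} on all small $j$-cubes, with $\varepsilon=m^{-j}$, and extend the homotopy to $|K|$. This does not change $g_m$ on the small squares. Starting from \eqref{eq3.4}, we obtain
\begin{equation}\label{eq3.5}
E_j(g_m,Q)\leq Cm^{n-j},\qquad2\leq j\leq n .
\end{equation}
In particular $E(g_m,Q)\leq C$.

If $\Delta$ is a small cube with a facet $\Delta'$ and $w\in C\cap W^{1,2}(\Delta)$, integration along the segments normal to $\Delta'$ gives
\[
\int_\Delta|w|^2\leq\frac2m\int_{\Delta'}|w|^2+\frac2{m^2}E(w,\Delta).
\]
Put $I_j=m^{j-n}\int_{Q^j}|g_m-w_Q|^2\,d\mathcal H^j$. By \eqref{eq3.2} and \eqref{eq3.5}, $I_j\leq CI_{j-1}+Cm^{-2}$ for $2\leq j\leq n$. By \eqref{eq3.1}, $I_1\leq Cm^{-2}$. Hence $I_n\leq Cm^{-2}$, and so $\|g_m-f\|_{L^2(Q)}\leq C/m$.

The continuous $W^{1,2}$ maps $g_m\circ h_\xi^{-1}$, $m\in\mathcal M$, thus lie in $\alpha$, have bounded energy and tend to $u$ in $L^2$. Smoothing them and passing to a subsequence, we get smooth maps $v_i\in\alpha$ with bounded energy and $v_i\to u$ a.e.

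\smallskip
\noindent\textbf{Step 4: Convergence of the differentials.}
Choose $q_i\in C^\infty(M,\R^{\overline l})$ with $q_i\to u$ in $W^{1,2}$ and $(q_i,dq_i)\to(u,du)$ a.e. Let $\theta\in C_c^\infty(\R^{\overline l},B_{\varepsilon_N})$ be the identity near $0$, and set
\[
u_i=\pi_N\bigl(v_i+\theta(q_i-v_i)\bigr).
\]
Replacing $\theta$ by $t\theta$, $0\leq t\leq1$, shows that $u_i\in\alpha$. Also $|du_i|\leq C(|dv_i|+|dq_i|)$, so the energies are bounded. For a.e.\ $x$ we have $q_i(x)-v_i(x)\to0$, and therefore $u_i=\pi_N\circ q_i$ near $x$ when $i$ is large. It follows that $u_i\to u$ and $du_i\to d\pi_N(u)\,du=du$ a.e. In particular $u_i\rightharpoonup u$.
\end{proof}

Several ingredients above come from earlier work. The induction over the cells of $K$ is Hang's scheme \cite{Ha}, and generic skeletons are used as in \cite{W2,HL2}. The difference cochain is that of classical obstruction theory. The insertion of bubbles goes back to \cite{BCL,B1}; see \cite{CO,DV2} for recent uses of the least energy of a homotopy class. Lemma \ref{lem2.2} is a discrete dual form of the cone inequality for cycles \cite{FF}.

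\begin{proof}[Proof of Corollary \ref{cor1.1}]
If $N$ has the local property, then $\Hloc(M,N)=W^{1,2}(M,N)$, and Theorem \ref{thm1.1} becomes (H).

Conversely, assume either (H) or $\HW(M,N)=W^{1,2}(M,N)$. Let $w\in W^{1,2}(B_1^n,N)$ and $y\in B_1^n$. Choose a smooth map $\Phi:M\to B_1^n$ that is constant near $h(|K^1|)$ and sends some closed coordinate ball diffeomorphically onto a closed ball centered at $y$. Approximating $w$ by smooth $\R^{\overline l}$-valued maps and using Fubini's theorem, we see that $w(\Phi+\zeta)\in W^{1,2}(M,N)$ for a.e.\ small $\zeta\in\R^n$. The constant class is compatible with this map, so the map lies in $\HW(M,N)$. Hence $w$ is a weak limit of smooth maps near $y$, and $N$ has the local property. The second assertion now follows from the first and (C).
\end{proof}

\section{Targets with and without the local property}\label{sec4}

For Theorem \ref{thm1.2} we quote two results. First, every map in $W^{1,2}(B_1^n,N)$ has a $W^{1,2}$ lift to any finite Riemannian cover of $N$ \cite{BC}. Second, smooth maps are strongly dense in $W^{1,2}(B_1^n,Y)$ if $Y$ is closed and $\pi_2(Y)=0$ \cite{B2,HL2}. The second is not needed when $\pi_1(N)$ is finite, since $Y$ is then a point. The idea of composing with maps close to the identity and averaging is Haj\l asz's \cite{H}; here Theorem \ref{thm1.1} supplies those maps. See also \cite[Section 8]{HL3} for weak density under a vanishing condition on the target.

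\begin{proof}[Proof of Theorem \ref{thm1.2}]
Write $B=B_1^n$. By Corollary \ref{cor1.1} and lifting, it suffices to show that each $u\in W^{1,2}(B,X)$ is a weak limit of smooth maps. We may assume that $\phi$ and $\psi$ are smooth. Replacing $X$ by $X\times S^3$ if necessary, we may also assume that $\dim X\geq3$. Embed $X$ in some $\R^\nu$.

By hypothesis, $[\psi\circ\phi]$ is compatible with $\mathrm{id}_X$. Being smooth, $\mathrm{id}_X$ lies in $\Hloc(X,X)$. So Theorem \ref{thm1.1} gives smooth maps $R_i:X\to X$, homotopic to $\psi\circ\phi$, with $R_i\rightharpoonup\mathrm{id}_X$. Define $\sigma_\xi$ as in Section \ref{sec2}, with $X$ in place of $M$. By \eqref{eq2.1},
\begin{align*}
\int E(R_i\circ\sigma_\xi\circ u,B)\,d\xi&\leq C\,E(R_i,X)\,E(u,B),\\
\int\|R_i\circ\sigma_\xi\circ u-\sigma_\xi\circ u\|_{L^2(B)}^2\,d\xi&\leq C\,\|R_i-\mathrm{id}_X\|^2_{L^2(X)} .
\end{align*}
Choose $\xi_i$ at which both integrands are at most three times their means, and put $S_i=\sigma_{\xi_i}^{-1}\circ R_i\circ\sigma_{\xi_i}$. Then the maps $S_i\circ u$ have bounded energy and tend to $u$ in $L^2$. It remains to show that each of them is a strong limit of smooth maps.

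Consider the graph $\{(x,\phi(x)):x\in X\}\subset\R^\nu\times Y$. On it, the map $(x,\phi(x))\mapsto S_i(x)$ is homotopic to the restriction of the globally defined map $(x,y)\mapsto\psi(y)$. By homotopy extension and smoothing, it extends to a smooth map $\overline S_i:\R^\nu\times Y\to X$. Thus $S_i\circ u=\overline S_i(u,\phi\circ u)$. Now approximate $u$ strongly by uniformly bounded smooth maps into $\R^\nu$, approximate $\phi\circ u$ strongly by smooth maps into $Y$, and compose with $\overline S_i$.
\end{proof}

We turn to the counterexample. Let $\mathcal O\subset\R^3$ be the union of the open balls of radius $1/4$ centered at the points of $\Z^3$.

\begin{lemma}\label{lem4.1}
Let $R\geq2$, let $v:\overline B{}^3_{2R}\to\R^3\setminus\mathcal O$ be Lipschitz, and put $w(x)=v(x)-x$. Then, with an absolute constant $c$,
\[
R^3\log R\leq c\int_{B_{2R}}\bigl(|w|+|dw|^2\bigr).
\]
\end{lemma}

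\begin{proof}
Let $1<r<R$ and $y\in\mathcal O\cap B_R$. Since $v$ omits $y$, the map
\[
x\mapsto y-r\,\frac{v(x)-y}{|v(x)-y|}
\]
sends $\overline B_r(y)$ continuously into itself. By Brouwer's theorem it has a fixed point $x$. Then $y$ lies inside the segment from $x$ to $v(x)$, at distance $r$ from $x$. In other words, $|w(x)|>r$ and $y=x+r\,w(x)/|w(x)|$.

So the image of $\{x\in B_{2R}:|w|>r\}$ under $x\mapsto x+r\,w/|w|$ contains $\mathcal O\cap B_R$, whose volume is at least $R^3/c$. The matrix $A=r\,d(w/|w|)$ has rank at most two, whence $|\det(I+A)|\leq c(1+|A|^2)$. The area formula gives
\[
R^3\leq c\int_{\{|w|>r\}}\Bigl(1+\frac{r^2}{|w|^2}\,|dw|^2\Bigr).
\]
Integrate this against $dr/r$ over $(1,R)$, and use $\log^+|w|\leq|w|$ and $\int_0^{|w|}r\,dr=|w|^2/2$.
\end{proof}

The rest is a summation of rescaled copies of a periodic retraction, as in \cite{DV1} and the uniform boundedness principle of \cite[Section 9]{HL3}.

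\begin{proof}[Proof of Theorem \ref{thm1.3}]
The manifold $N$ is the double of $N_0=(\R^3\setminus\mathcal O)/\Z^3$, so folding gives a Lipschitz retraction $N\to N_0$. Let $\rho:\R^3\setminus\Z^3\to\R^3\setminus\mathcal O$ be the identity outside $\mathcal O$ and the radial projection onto the boundary in each ball of $\mathcal O$. Then $|\rho(y)-y|\leq1/4$. The local Lipschitz constant of $\rho$ at $y$ is at most $c/\operatorname{dist}(y,\Z^3)$, which is periodic and locally square integrable.

Identify a closed coordinate ball of $M$ disjoint from $h(|K^1|)$ with $\overline B$, where $B=B_1^n$. Fix $\Phi\in C_c^\infty(\R^n,\R^3)$ with $\Phi(y,t)=y$ on $\overline B{}^3_2\times[0,1]^{n-3}$. Define
\[
R_j=\exp(4^j),\qquad r_j^{\,n-2}=2^{-j}R_j^{-2},\qquad\Phi_j(x)=R_j\,\Phi\Bigl(\frac{x-x_j}{r_j}\Bigr).
\]
Since $\sum r_j<\infty$, we can choose $j_0$ and the points $x_j$ so that the $\Phi_j$, $j\geq j_0$, have disjoint supports in $B^n_{1/2}$. We have $E(\Phi_j,B)=2^{-j}E(\Phi,\R^n)$, so
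\[
\int_{[0,1]^3}\sum_{j\geq j_0}\int_B\frac{|d\Phi_j|^2}{\operatorname{dist}(\zeta+\Phi_j,\Z^3)^2}\,dx\,d\zeta<\infty .
\]
Using Sard's theorem, fix $\zeta\in(0,1)^3$ for which the sum is finite and all points of $\Z^3$ are regular values of every $\zeta+\Phi_j$. Each $\rho(\zeta+\Phi_j)$ is bounded, is locally Lipschitz off a compact submanifold of codimension three, and has square integrable differential. It is therefore in $W^{1,2}$. Since the energies are summable,
\[
U=\rho\Bigl(\zeta+\sum_{j\geq j_0}\Phi_j\Bigr)\in W^{1,2}(B,\R^3).
\]
Let $u$ be the projection of $U$ to $N_0\subset N$, extended by a constant to $M$. The constant class is compatible with $u$.

Suppose that smooth maps $u_i$ converge weakly to $u$. Retract them to $N_0$ and lift them on $\overline B$. This gives Lipschitz maps $v_i:\overline B\to\R^3\setminus\mathcal O$ with $E(v_i,B)\leq\Lambda<\infty$. After integer translations and passage to a subsequence, they converge in $L^2$ to a $W^{1,2}$ lift of $u$. That lift differs from $U$ by a $\Z^3$-valued $W^{1,2}$ function, hence by a constant. So we may assume $v_i\to U$ in $L^2(B)$.

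Fix $j\geq j_0$, and write $x(y,t)=x_j+r_j(y/R_j,t)$ for $y\in\overline B{}^3_{2R_j}$ and $t\in[0,1]^{n-3}$. Then $|U(x(y,t))-y|=|\rho(\zeta+y)-y|\leq2$ a.e., and
\[
\iint\bigl|d_y[v_i(x(y,t))]\bigr|^2\,dy\,dt\leq R_j\,r_j^{2-n}\Lambda=2^jR_j^3\Lambda .
\]
Apply Lemma \ref{lem4.1} to $y\mapsto v_i(x(y,t))$, integrate in $t$, let $i\to\infty$, and divide by $R_j^3$. The result is
\[
4^j=\log R_j\leq c\,(1+2^j\Lambda),
\]
which is false for large $j$.
\end{proof}

\begin{thebibliography}{BCL}

\bibitem[B1]{B1}F. Bethuel. A characterization of maps in $H^1(B^3,S^2)$ which can be approximated by smooth maps. \textit{Ann Inst H Poincar\'e Anal Non Lin\'eaire} \textbf{7} (1990), 269--286.

\bibitem[B2]{B2}F. Bethuel. The approximation problem for Sobolev maps between two manifolds. \textit{Acta Math} \textbf{167} (1991), 153--206.

\bibitem[BC]{BC}F. Bethuel and D. Chiron. Some questions related to the lifting problem in Sobolev spaces. \textit{Contemp Math} \textbf{446} (2007), 125--152.

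\bibitem[BCL]{BCL}H. Brezis, J. M. Coron and E. Lieb. Harmonic maps with defects. \textit{Comm Math Phys} \textbf{107} (1986), 649--705.

\bibitem[CO]{CO}G. Canevari and G. Orlandi. Topological point singularities of manifold-valued maps and approximability by smooth maps. arXiv:2605.28622 (2026).

\bibitem[DV1]{DV1}A. Detaille and J. Van Schaftingen. Analytical obstructions to the weak approximation of Sobolev mappings into manifolds. arXiv:2412.12889 (2024).

\bibitem[DV2]{DV2}A. Detaille and J. Van Schaftingen. Heterotopic energy for Sobolev mappings. arXiv:2506.16204 (2025).

\bibitem[FF]{FF}H. Federer and W. H. Fleming. Normal and integral currents. \textit{Ann of Math} \textbf{72} (1960), 458--520.

\bibitem[H]{H}P. Haj\l asz. Approximation of Sobolev mappings. \textit{Nonlinear Anal} \textbf{22} (1994), 1579--1591.

\bibitem[Ha]{Ha}F. B. Hang. On the weak limits of smooth maps for the Dirichlet energy between manifolds. \textit{Comm Anal Geom} \textbf{13} (2005), 929--938.

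\bibitem[HL2]{HL2}F. B. Hang and F. H. Lin. Topology of Sobolev mappings II. \textit{Acta Math} \textbf{191} (2003), 55--107.

\bibitem[HL3]{HL3}F. B. Hang and F. H. Lin. Topology of Sobolev mappings III. \textit{Comm Pure Appl Math} \textbf{56} (2003), 1383--1415.

\bibitem[PR]{PR}M. R. Pakzad and T. Rivi\`ere. Weak density of smooth maps for the Dirichlet energy between manifolds. \textit{Geom Funct Anal} \textbf{13} (2003), 223--257.

\bibitem[W1]{W1}B. White. Infima of energy functionals in homotopy classes of mappings. \textit{J Differential Geom} \textbf{23} (1986), 127--142.

\bibitem[W2]{W2}B. White. Homotopy classes in Sobolev spaces and the existence of energy minimizing maps. \textit{Acta Math} \textbf{160} (1988), 1--17.

\end{thebibliography}
\end{document}
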